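\documentclass[10pt, reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bdd}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Floer polytopes classify Seifert surfaces]{Sutured Floer polytopes of finite covers classify minimal genus Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a hyperbolic knot whose Alexander polynomial has degree twice the genus. We show that the exterior of $K$ has a finite cover in which the sutured Floer polytope of the surface complement is a complete isotopy invariant of minimal genus Seifert surfaces. We also show that a relative version of the polytope is complete in one explicit cover, a two-step nilpotent $p$-group cover of the infinite cyclic cover. The second result holds for every knot that satisfies the degree condition and has no companion of winding number zero.
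\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a nontrivial oriented knot of genus $g$ with exterior $X$. Call two Seifert surfaces for $K$ \emph{equivalent} if they are ambient isotopic in $X$. Cutting $X$ along a Seifert surface $R$ of genus $g$ gives a taut sutured manifold $S^3(R)$. Its sutured Floer homology \cite{Ju06} does not depend on $R$ as an ungraded group \cite{Ju08}. The $\mathrm{Spin}^c$ structures that support it span the \emph{sutured Floer polytope} \cite{Ju10}, and this can depend on $R$.

The dependence has so far been studied through examples. Hedden, Juh\'asz and Sarkar \cite{HJS} separated two surfaces for $8_3$ by combining the $\mathrm{Spin}^c$ grading with the Seifert form. Altman \cite{Al}, answering a question of Juh\'asz, separated pairs of surfaces for an infinite family of knots by the grading alone. Vafaee \cite{Va} found pairs that are separated by the graded group but not by its Euler characteristic. The general results go in a different direction: Floer homology bounds the number of pairwise disjoint inequivalent surfaces \cite{Ju08b}. This leaves the following problem.

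\begin{prob}\label{prob}
Does sutured Floer homology provide a complete invariant of the minimal genus Seifert surfaces of a knot?
\end{prob}

The abstract graded group is not complete, since it does not see how a Murasugi sum was formed; see the introduction of \cite{Al}. We therefore pass to a finite cover and record how the polytope sits in the Alexander module of that cover. With these two changes the answer is positive for a large class of knots.

Let $X_\infty$ be the infinite cyclic cover of $X$, let $t$ be its positive deck generator, and put $\pi:=\pi_1(X_\infty)$. Write $[S,S']$ for the sutured manifold between disjoint lifts $S$ and $S'$ of Seifert surfaces, with $S$ below $S'$. If $\wt R$ is a lift of $R$, then $[\wt R,t\wt R]$ is a copy of $S^3(R)$. A finite cover $Z\to X_\infty$ is \emph{admissible} if $\pi_1(Z)$ is the intersection of $\pi$ with a normal subgroup of finite index in $\pi_1(X)$. Thus $H_1(Z;\bR)$ is the Alexander module of a finite regular cover of $X$. Let
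\[
P_Z(R)\subset H_1(Z;\bR)
\]
be the image of the sutured Floer polytope of the preimage of $[\wt R,t\wt R]$. It is well defined up to translations and deck transformations of $Z\to X$.

\begin{thm}\label{thm:hyp}
Let $K$ be a hyperbolic knot with $\deg\Delta_K=2g$. There is an admissible cover $Z$ such that any two minimal genus Seifert surfaces $R_1$ and $R_2$ of $K$ are equivalent if and only if $P_Z(R_1)$ and $P_Z(R_2)$ agree up to a translation and a deck transformation.
\end{thm}

The cover in Theorem \ref{thm:hyp} is not explicit. It becomes explicit, and hyperbolicity is no longer needed, if we measure each surface from a fixed reference surface.

\begin{thm}\label{thm:explicit}
Suppose that $\deg\Delta_K=2g$ and that $\pi$ contains no copy of $\bZ^2$. Let $p$ be an odd prime that does not divide the leading coefficient of $\Delta_K$. Let $Y\to X_\infty$ be the cover, of degree $p^{g(2g+1)}$, with deck group
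\[
\Gamma:=\pi/\pi^p[\pi,[\pi,\pi]].
\]
Fix a lift $\wt R_0$ of a minimal genus Seifert surface. Then two minimal genus Seifert surfaces $R_1$ and $R_2$ are equivalent if and only if they have lifts $\wt R_1$ and $\wt R_2$ above $\wt R_0$ for which the sutured Floer polytopes of the preimages of $[\wt R_0,\wt R_1]$ and $[\wt R_0,\wt R_2]$ are translates of each other in $H_1(Y;\bR)$.
\end{thm}

The condition on $\pi$ says that $K$ has no companion of winding number zero. Both hypotheses of Theorem \ref{thm:explicit} hold for all alternating knots and all knots with at most ten crossings. They are preserved by connected sum, so the theorem covers knots with infinitely many inequivalent surfaces. We make no claim about knots with $\deg\Delta_K<2g$.

The proof of Theorem \ref{thm:explicit} starts from a cut-and-paste argument in $X_\infty$ of the kind used by Scharlemann and Thompson \cite{ST} and Kakimizu \cite{Ka}. It presents the two surfaces as modifications of a third one along complementary subsurfaces. If the polytopes agree, the intersection form must then vanish on their span. Juh\'asz's theorem on the dimension of the polytope \cite{Ju10}, together with an equivariance argument in $Y$, shows that both modifications take place in solid tori, and these can be compared directly. For Theorem \ref{thm:hyp} we represent a direction in the polytope by a closed curve that stays visible in every finite cover. We then detect this curve by a compactly supported cohomology class, using work of Wise \cite{Wi} and Shepherd \cite{Sh}.

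Finite covers were used in a similar spirit by Friedl and Vidussi \cite{FV} to detect fibrations. Our use of the word ``guts'' follows Agol and Zhang \cite{AZ}. Nilpotent covers of surfaces of the kind we use appear, for a different purpose, in \cite{PJ}.

Section \ref{prelims} collects what we need about sutured manifolds. Section \ref{main} proves the two theorems.

\section{Preliminaries}\label{prelims}

All sutured manifolds are balanced. We omit the sutures $\gamma$ from the notation and write $R_\pm(N)$ for the two parts of the boundary of $N$. A simple closed curve on a surface $F$ is \emph{essential} if it is not null-homotopic, and \emph{peripheral} if it is parallel to a component of $\bdd F$. An \emph{essential subsurface} is a compact connected subsurface whose boundary curves are essential.

\subsection{The sutured Floer polytope}

We take $SFH(N)$ with rational coefficients and write $\rk N$ for its dimension. Identify $\mathrm{Spin}^c(N)$ affinely with $H_1(N)$. Let $P(N)\subset H_1(N;\bR)$ be the convex hull of the support of $SFH(N)$, regarded up to translation. Let $U(N)$ be the span of the differences of points of $P(N)$. For $a\in H^1(N;\bR)$ let
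\[
w(N,a):=\max_{P(N)}a-\min_{P(N)}a
\]
be the \emph{width} in the direction $a$. When $N$ lies in a larger manifold, we use the same symbols for the images of $P(N)$ and $U(N)$ in the homology of that manifold. Under disjoint union, ranks multiply and polytopes add.

We use the terminology of \cite[Section 2]{Ju10}. A \emph{horizontal surface} is an incompressible surface without closed components that has the same boundary up to isotopy in $\gamma$, the same class in $H_2(N,\gamma)$, and the same Euler characteristic as $R_+(N)$. The manifold $N$ is \emph{horizontally prime} if every such surface is parallel to $R_+(N)$ or $R_-(N)$. It is \emph{reduced} if every incompressible product annulus is isotopic to a component of $\gamma$. A decomposition is \emph{nice} if it satisfies the hypotheses of the decomposition formula \cite[Theorem 1.3]{Ju08}.

\begin{prop}[Juh\'asz]\label{facts}
Let $N$ be taut.
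\begin{enumerate}
\item[(a)] We have $\rk N\geq1$. If $H_2(N)=0$, then $\rk N=1$ exactly when $N$ is a product.
\item[(b)] If $N\leadsto N'$ is nice, then $SFH(N')$ is isomorphic to a sum of $\mathrm{Spin}^c$ summands of $SFH(N)$, compatibly with $H_1(N')\to H_1(N)$. So $P(N')\subset P(N)$, with equality if the ranks agree. If $H_2(N)=0$, then $H_2(N')=0$.
\item[(c)] The ranks agree for decompositions along product discs and horizontal surfaces. If $H_2(N)=0$, they also agree for a product annulus with at least one boundary curve nonzero in $H_1(R(\gamma))$.
\item[(d)] If $H_2(N)=0$, then for each proper face of $P(N)\subset H_1(N;\bR)$ there is a nice taut decomposition for which the summands in (b) are those lying over that face.
\item[(e)] $N$ can be cut along incompressible product annuli into reduced pieces. In a connected reduced piece $Q$ that is not a product, every product disc is parallel into $\gamma$. If in addition $Q$ is horizontally prime and $H_2(Q)=0$, then $U(Q)=H_1(Q;\bR)$.
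\item[(f)] If $N$ is a solid torus and is not a product, then $P(N)$ is a segment of positive length.
\end{enumerate}
\end{prop}

Part (a) is in \cite{Ju08} and \cite[Theorem 4]{Ju10}. Part (b) is \cite[Proposition 5.4]{Ju10}. Part (c) is \cite[Lemma 9.13]{Ju06} and \cite[Proposition 8.6, Lemma 8.9]{Ju08}. For (d), (e) and (f) see, respectively, Sections 4--5, Section 2 and Theorem 3, and Proposition 9.1 of \cite{Ju10}. When $H_2(N)=0$, parts (a) and (d) show that rational and integer coefficients give the same polytope. Some of these results are stated for strongly balanced manifolds; attaching product one-handles removes that restriction.

\begin{rmk}\label{lifting}
Call a decomposition \emph{neutral} if it is along a product disc, a horizontal surface, or a product annulus $A$ with both boundary curves nonzero in $H_1(R(\gamma))$. Neutral decompositions of taut manifolds preserve rank even when $H_2\neq0$. Indeed, $A$ and $-A$ are both nice, and their constants in the adjunction inequality \cite[Theorem 2]{Ju10} are negatives of each other. Hence the whole support is outer for $A$.

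A finite cover of a taut manifold is taut \cite{Ga}, and a neutral decomposition lifts to a sequence of neutral decompositions. A nice decomposition lifts to a nice one, once the surface has been isotoped so that each of its boundary curves meets both $R_+$ and $R_-$ \cite[Lemma 4.5]{Ju08}.
\end{rmk}

\subsection{Guts}

\begin{lemma}\label{annulus}
Let $N$ be taut with $H_2(N)=0$, and let $A$ be an incompressible product annulus. Up to product components, the result of cutting $N$ along $A$ can be reached by decompositions as in Proposition \ref{facts}(c). These can be taken to be neutral unless exactly one curve of $\bdd A$ is zero in $H_1(R(\gamma))$.
\end{lemma}

\begin{proof}
We need only treat the case in which the two curves bound subsurfaces $C_\pm\subset R_\pm(N)$. These have positive genus. Since $H_2(N)=0$, the closed surface $C_-\cup A\cup C_+$ bounds a submanifold $N'$, and tautness gives $\chi(C_-)=\chi(C_+)$. Replacing $C_-$ by $A\cup C_+$ in $R_-(N)$ therefore gives a horizontal surface. It cuts $N$ into
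\[
N'\cup\bigl((R_-(N)\setminus C_-)\times I\bigr)\qquad\text{and}\qquad(N\setminus N')\cup(C_+\times I).
\]
Product discs reduce the first product region to a collar of $A$ and some balls. One nonseparating product annulus, followed by product discs, does the same for the second.
\end{proof}

Let $N$ be taut with $H_2(N)=0$. Cut it into reduced pieces. If a piece is not horizontally prime, cut it horizontally into pieces of smaller rank, and repeat. The process ends with products and with connected, reduced, horizontally prime manifolds $Q_j$ that are not products. We call the $Q_j$ \emph{guts} of $N$; we do not need them to be unique. By Lemma \ref{annulus} and Proposition \ref{facts},
\begin{equation}\label{guts}
\rk N=\prod_j\rk Q_j,\qquad P(N)=\sum_jP(Q_j),\qquad U(N)=\sum_j\operatorname{im}H_1(Q_j;\bR).
\end{equation}

\begin{lemma}\label{edge}
Let $N$ be taut with $H_2(N)=0$, and suppose that $w(N,a)>0$. Then some sequence of nice taut decompositions of $N$ produces a component $V$ that is not a product, is bounded by a torus, and has $a|_V\neq0$. If $V$ is a solid torus with core $c$, then for every finite cover $N'\to N$ the space $U(N')$ contains the class of every component of the preimage of $c$.
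\end{lemma}

\begin{proof}
Among the components produced by such sequences on which $a$ has positive width, choose $V$ of least rank. By \eqref{guts} we may replace $V$ by one of its guts, so that $P(V)$ has dimension $b_1(V)$. If $b_1(V)\geq2$, then $a$ is nonconstant on an edge of $P(V)$, and this edge is a proper face. Proposition \ref{facts}(d) then gives a component of smaller rank and positive width. Hence $b_1(V)=1$. Since $H_2(V)=0$, the boundary of $V$ is a torus.

Each component of a finite cover of a taut non-product solid torus is again a non-product solid torus. The last assertion now follows from Remark \ref{lifting} and Proposition \ref{facts}(b) and (f).
\end{proof}

\subsection{Homology products}

Fix a prime $p$.

\begin{deff}
A \emph{homology product} is a connected irreducible sutured manifold $N$ with $H_*(N,R_-(N);\bF_p)=0$.
\end{deff}

By duality, the same vanishing holds for $R_+(N)$. Both $R_\pm(N)$ are connected, their inclusions induce isomorphisms on real homology, and $H_2(N)=0$.

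\begin{lemma}\label{hp}
Let $N$ be a homology product.
\begin{enumerate}
\item[(a)] Let $\Sigma\subset N$ be an oriented surface without closed components whose oriented boundary is the set of sutures. Then $\Sigma$ is connected and $\chi(\Sigma)\leq\chi(R_-(N))$. If equality holds, $\Sigma$ is horizontal and cuts $N$ into two homology products. Moreover, $N$ is taut.
\item[(b)] The pieces obtained by cutting $N$ along incompressible product annuli are homology products. So is any connected regular cover of $N$ whose deck group is a finite $p$-group.
\item[(c)] If $N'\to N$ is any finite cover, then $P(N')$ is the sum of the polytopes of the preimages of the guts of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $\bF_p$ coefficients. The only relations among the sutures in $H_1(N)=H_1(R_-)$ are the multiples of their sum, so $\Sigma$ is connected. The cup product pairing between $H^1(N)$ and $H^1(N,\gamma)$, evaluated on $[\Sigma]=[R_-]$, is nondegenerate. Hence $H^1(N)\to H^1(\Sigma)$ is injective, which gives the inequality.

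If equality holds, then $H_*(N,\Sigma)=0$. The surface is incompressible, since compressing it and discarding closed components would increase $\chi$. Excision and duality show that both sides are homology products. Finally, any surface in the class of $R_\pm$ can be given the above form without increasing its Thurston norm, by capping boundary curves in $\gamma$ and discarding closed components. So $N$ is taut.

(b) The first claim follows from the Mayer--Vietoris sequence. The second holds because the $\bF_p$ group ring of a finite $p$-group has a filtration with trivial quotients.

(c) In a homology product, the two curves bounding a product annulus are either both zero or both nonzero in $H_1(R(\gamma))$. By Lemma \ref{annulus} the guts are reached by neutral decompositions. Now apply Remark \ref{lifting}.
\end{proof}

Write $[T,\Sigma]$ for the region between disjoint horizontal surfaces, with $T$ below $\Sigma$. We say that it is a \emph{product over} a subsurface $E\subset T$ if it contains a product sutured submanifold $E\times I$ with $E\times\{0\}=E$ and $E\times\{1\}\subset\Sigma$.

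\begin{lemma}\label{meet}
Let $\Sigma_1$ and $\Sigma_2$ be horizontal surfaces, other than discs, in a homology product. After an isotopy, there is a horizontal surface $T$ below both, and a decomposition $T=E_1\cup E_2$ into subsurfaces that meet along essential curves, such that $[T,\Sigma_i]$ is a product over $E_i$ for $i=1,2$. The $E_i$ may be disconnected or empty.
\end{lemma}

\begin{proof}
Make the two surfaces transverse, with disjoint boundaries. By incompressibility and irreducibility we may assume that all intersection curves are essential in both. They cut the surfaces into pieces with $\chi\leq0$.

These pieces reassemble into the frontier of the region below both surfaces and the frontier of the region above both. Discard closed components, which does not decrease $\chi$. We obtain two surfaces as in Lemma \ref{hp}(a), with total Euler characteristic at least $2\chi(R_-)$. Both are therefore horizontal. Let $E_i$ be the part of the lower one that lies in $\Sigma_i$, and push the lower one slightly down to obtain $T$. Each $\Sigma_i$ is connected and disjoint from $T$, so it lies above $T$. The trace of the push gives the product structures.
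\end{proof}

\section{The classification}\label{main}

From now on $K$, $p$, $\Gamma$ and $Y$ are as in Theorem \ref{thm:explicit}. A hyperbolic knot satisfies the condition on $\pi$, since every $\bZ^2$ in its group is peripheral. The preimage in $Y$ of a subset $A\subset X_\infty$ is denoted by $\wh A$.

\subsection{The cover}

The determinant of a genus $g$ Seifert matrix is, up to sign, the leading coefficient of $\Delta_K$. So $S^3(R_0)$ is a homology product, and so is each $[t^{-n}\wt R_0,t^n\wt R_0]$. We call a horizontal surface in one of these a \emph{level}. We always take its boundary to be a circle $S^1\times\{s\}$ in $\bdd X_\infty=S^1\times\bR$.

By Lemma \ref{hp}, lifts of minimal genus Seifert surfaces are levels. The region between two disjoint levels is a homology product, and so is its preimage in $Y$. For every level $T$ we have $H_*(X_\infty,T;\bF_p)=0$, and we identify
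\[
H_1(\wh T;\bR)=H_1(Y;\bR).
\]
Let $B$ be the image of $H_1(\bdd Y;\bR)$ in this space. It is spanned by the components of $\bdd\wh T$.

By Stallings's theorem \cite{St}, the map $\pi_1(T)\to\pi$ induces isomorphisms on the quotients of the lower $p$-central series. Therefore $\Gamma$ is the free two-step nilpotent group of exponent $p$ on a basis of $\pi_1(T)$. Its abelianization is $H_1(T;\bF_p)$, its commutator subgroup is $\Lambda^2H_1(T;\bF_p)$, and its order is $p^{g(2g+1)}$.

\begin{lemma}\label{surface}
Let $F$ be an essential subsurface of a level $T$.
\begin{enumerate}
\item[(a)] If $\chi(F)<0$, then every component of $\wh F$ has positive genus.
\item[(b)] If $c\subset F$ is essential and not peripheral in $F$, then every component of $\wh c$ is nonseparating in its component of $\wh F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every essential pair of pants has noncyclic image in $\Gamma$. An essential separating curve cuts off a subsurface of positive genus away from $\bdd T$. Its class in $\Lambda^2H_1(T;\bF_p)$ is $\pm\sum a_i\wedge b_i$, for a symplectic basis of that subsurface, and so is nonzero.

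If no boundary curve of the pair of pants separates $T$, then two of them are independent in $H_1(T;\bF_p)$. If exactly one separates, then the image contains a nontrivial element of $[\Gamma,\Gamma]$ and an element outside $[\Gamma,\Gamma]$. Otherwise all three separate, and two of them cut off disjoint subsurfaces, which gives two independent elements of $[\Gamma,\Gamma]$. In each case the image has order greater than $p$, so it is not cyclic.

(a) The deck group of a component of $\wh F$ is noncyclic of odd order. If that component were planar, this group would act faithfully on the sphere, which is impossible.

(b) If $c$ is nonseparating in $F$, then the preimage of a dual curve has nonzero intersection number with each component of $\wh c$. Otherwise $c$ cuts $F$ into two pieces with $\chi<0$. Their images in $\Gamma$ are strictly larger than the image of $\langle c\rangle$. So every vertex of the graph dual to $\wh c$ in $\wh F$ has valence at least two, and the graph contains a cycle. As $\Gamma$ is transitive on edges, every edge lies on a cycle.
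\end{proof}

\subsection{Roots of curves}

\begin{deff}
Let $c$ be an essential curve in a level $T$. A \emph{root} of $c$ is a solid torus $W$ above $T$ such that $W\cap T$ is an annular neighbourhood of a curve isotopic to $c$, and $c$ winds at least twice around $W$. Replacing $W\cap T$ by the rest of $\bdd W$ gives a level $T_W$.
\end{deff}

\begin{lemma}\label{roots}\
\begin{enumerate}
\item[(a)] Let $V$ be a compact submanifold of $X_\infty$ or $Y$ that is bounded by a torus and contains a loop that is not null-homotopic in the ambient manifold. Then $V$ is a solid torus.
\item[(b)] Let $N$ be a homology product above $T$ with $c\subset R_-(N)\subset T$. Then $c$ has a root in $N$ if and only if some element of $\pi_1(N)\setminus\langle c\rangle$ commutes with a nonzero power of $c$.
\item[(c)] A curve with a root is not parallel to $\bdd T$.
\item[(d)] If $W_1$ and $W_2$ are roots of $c$, then $T_{W_1}$ and $T_{W_2}$ are isotopic.
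\end{enumerate}
\end{lemma}

\begin{proof}
(a) The torus is compressible, because $\pi$ contains no $\bZ^2$. By irreducibility it bounds a solid torus or lies in a ball. Its only compact side is $V$, and $V$ does not lie in a ball.

(b) The core of a root is such an element. Conversely, let $C\subset R_-(N)$ be an annular neighbourhood of $c$. A relation $yc^my^{-1}=c^m$ with $y\notin\langle c\rangle$ gives an essential map of an annulus into the pair $(N,C)$. The annulus theorem \cite[VIII.13]{Ja} gives an essential embedded annulus with boundary in $C$. Together with an annulus in $C$ it forms a torus. This torus bounds a submanifold of $N$ because $H_2(N)=0$, and that submanifold is a solid torus by (a). The curve $c$ winds at least twice around it, since the embedded annulus is not parallel into $C$.

(c) Suppose that $c$ is parallel to $\bdd T$ and has a root $W$. For large $k$, join $W$ to $t^kW$ by an annulus running along $T$, $\bdd X_\infty$ and $t^kT$. A regular neighbourhood of the union is Seifert fibred over the disc with two exceptional fibres. This contradicts (a).

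(d) Let $A_i$ be the closure of $\bdd W_i\setminus T$. Arrange that $W_2\cap T$ lies in the interior of $W_1\cap T$, and that $A_1\cap A_2$ has as few components as possible. Each component is then a core of both annuli.

If the intersection is nonempty, some subannulus of $A_2$ lies outside $W_1$. By (a) it cobounds a solid torus $V$, outside $W_1$, with a subannulus of $A_1$. Again by (a), $W_1\cup V$ is a solid torus. Since $c$ winds at least twice around $W_1$, it is longitudinal in $V$. An isotopy across $V$ then reduces the intersection, a contradiction. Hence $W_2\subset W_1$. The same argument, applied to $W_2$ and the closure of $W_1\setminus W_2$, shows that $A_1$ and $A_2$ are parallel.
\end{proof}

\subsection{Polytopes spanned by boundary curves}

The next proposition is the main step. Note that we choose guts in the cover and then show that they are compatible with the deck group.

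\begin{prop}\label{key}
Let $N\subset X_\infty$ be a homology product above a level $T$ such that $F:=R_-(N)$ is an essential subsurface of $T$. Suppose that $U(\wh N)\subset H_1(\wh F;\bR)$ lies in the span of the components of $\bdd\wh F$. Then there is a set $\mathcal C$ of boundary curves of $F$, each with a root in $N$, such that $U(\wh N)$ is spanned by the components of their preimages. The set can be chosen to be nonempty unless $N$ is a product.
\end{prop}

\begin{proof}
Suppose that a boundary curve $c$ has a root $W\subset N$. Cut $N$ along the horizontal surface obtained by pushing $F$ across $W$, and let $N'$ be the upper piece. Then $\rk N'<\rk N$, and
\[
P(\wh N)=P(\wh W)+P(\wh{N'})
\]
by Lemma \ref{annulus}. By Proposition \ref{facts}(f), the space $U(\wh W)$ is spanned by the components of $\wh c$. The manifold $N'$ satisfies the hypotheses, with $T_W$ in place of $T$. A boundary curve with a root in $N'$ has one in $N$, by Lemma \ref{roots}(b). By induction on the rank, it remains to show that if $N$ is not a product, then some boundary curve has a root.

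Let $M$ be a component of $\wh N$, with stabilizer $\Gamma_0\subset\Gamma$, and put $F':=R_-(M)$. Then $M$ is a homology product. If it were a product, then $\pi_1(F)\to\pi_1(N)$ would be onto, hence an isomorphism, and $N$ would be a product \cite[Theorem 10.2]{He}. So $\rk M>1$.

Choose a horizontal surface $\Sigma\subset M$ such that $L:=[F',\Sigma]$ has the least possible rank greater than one. Cut $L$ into reduced pieces, let $Q$ be a piece that is not a product, and put $G:=R_-(Q)$. By Lemma \ref{hp}(b), $G$ is connected. Replace $\Sigma$ by the horizontal surface obtained by pushing $F'$ across $Q$. Now $L$ is the union of $Q$ and a product over the complement of $G$, and $\rk L=\rk Q$ is still minimal. Minimality implies that $Q$ is horizontally prime. Hence, by Proposition \ref{facts}(e),
\begin{equation}\label{span}
\operatorname{im}H_1(G;\bR)\subset U(M).
\end{equation}
After adding a collar, we assume that $G$ lies in the interior of $F'$.

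\smallskip
\emph{Claim 1. If an essential curve in $F'$ is the lower boundary of a product annulus in $L$, then it can be isotoped off $G$.}

Isotope the annulus $A$ to meet $\bdd G\times I$ minimally. Irreducibility and incompressibility remove inessential circles and arcs with both ends on the same side. If there were vertical arcs, they would cut $A$ into product discs, one of which lies in $Q$. That disc is parallel into the sutures of $Q$ by Proposition \ref{facts}(e), contrary to minimality. So only core circles remain, and the lower boundary of $A$ misses $\bdd G$. If it lies in $G$, then the first subannulus of $A$, extended along $\bdd G\times I$ if necessary, gives a product annulus in $Q$. As $Q$ is reduced, the curve is parallel to $\bdd G$. This proves the claim.

\smallskip
\emph{Claim 2. For $h\in\Gamma_0$, every component $d$ of $h(\bdd G)$ can be isotoped off $G$.}

Apply Lemma \ref{meet} to $\Sigma$ and $h\Sigma$, obtaining $T'=E_1\cup E_2$. Suppose first that $\rk[F',T']>1$. By minimality $[T',\Sigma]$ and $[T',h\Sigma]$ have rank one, so they are products. Then $L$ and $hL$ are homeomorphic relative to $F'$. Since $d$ bounds a product annulus in $hL$, it bounds one in $L$, and Claim 1 applies.

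Otherwise $[F',T']$ is a product, which we use to identify $T'$ with $F'$. Then $L$ is a product over $E_1$, and $hL$ is a product over $E_2$. By Claim 1 for $hL$, the curve $d$ has geometric intersection number zero with every simple closed curve in $E_2$. So $d$ can be isotoped off $\bdd E_2$, and it is peripheral in $E_2$ if it lies there. Thus $d$ is isotopic into $E_1$ or into $\bdd F'$. In both cases it bounds a product annulus in $L$, and Claim 1 applies again.

\smallskip
We now show that $G$ is an annulus covering a peripheral annulus of $F$. This is clear if $F$ is an annulus. Otherwise give $F$ a hyperbolic metric with geodesic boundary. By Claim 2, the geodesics isotopic to the translates of the curves of $\bdd G$ are pairwise equal or disjoint. They form a $\Gamma_0$-invariant multicurve, which is the preimage of a multicurve in $F$.

If $\chi(G)<0$, then Claim 2 shows that $G$ is isotopic to a complementary component of this multicurve. So $G$ has positive genus, by Lemma \ref{surface}(a). This contradicts \eqref{span}, because by hypothesis the classes in $U(M)$ have zero intersection with all closed curves in $F'$. Hence $G$ is an annulus, and its core covers a simple closed curve $c\subset F$. By \eqref{span} and Lemma \ref{surface}(b), the curve $c$ is peripheral.

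By Lemma \ref{roots}(a), $Q$ is a solid torus. It has two sutures and is not a product. So its core $y$ satisfies $y^k=c^m$ with $k\geq2$, where $c^m$ generates $\langle c\rangle\cap\pi_1(M)$. In particular $y\notin\langle c\rangle$, and $c$ has a root in $N$ by Lemma \ref{roots}(b).
\end{proof}

\subsection{Comparing two levels}

\begin{prop}\label{compare}
Let $S_1$ and $S_2$ be levels that are not isotopic. After isotopies, there is a level $T$ below both such that the manifolds $N_i:=[T,S_i]$ satisfy
\[
U(\wh N_1)+B\neq U(\wh N_2)+B.
\]
\end{prop}

\begin{proof}
Among all isotopic copies of $S_1$ and $S_2$ and all levels $T$ below both, make a choice that minimizes $\rk[T,S_1]$. Apply Lemma \ref{meet} above $T$. Raising $T$ does not increase the rank. So we may assume that $T=E_1\cup E_2$ and that $N_i$ is a product over $E_i$. Put $U_i:=U(\wh N_i)$.

Removing $E_1\times I$ from $N_1$ leaves homology products whose lower boundaries are the components of $E_2$. By Lemma \ref{annulus} applied to $\wh N_1$, the space $U_1$ is the sum of the spaces $U(\wh N)$ over these pieces $N$. The same holds with the indices exchanged. In particular,
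\[
U_1\subset\operatorname{im}H_1(\wh E_2;\bR),\qquad U_2\subset\operatorname{im}H_1(\wh E_1;\bR).
\]

Suppose that $U_1+B=U_2+B$. Then every class in $U_1$ has zero intersection with every closed curve in $\wh E_2$. The radical of the intersection form of a surface is spanned by its boundary curves. So each of the pieces of $N_1$ satisfies the hypothesis of Proposition \ref{key}, and by symmetry so does each piece of $N_2$. Thus $U_i$ is spanned by the components of the preimages of a set $\mathcal C_i$ of curves with roots in $N_i$. By Lemma \ref{roots}(c), these curves are components of $E_1\cap E_2$ and are not parallel to $\bdd T$.

Since $S_1$ and $S_2$ are not isotopic, the $N_i$ are not both products. Say that $c\in\mathcal C_1$; the other case is treated in the same way. If $c$ is not parallel to a curve of $\mathcal C_2$, then it is nonperipheral in a component of $T$ cut along $\mathcal C_2$. Lemma \ref{surface}(b) gives a closed curve in $\wh T$ that crosses a component of $\wh c$ once and misses the preimage of $\mathcal C_2$. This contradicts $U_1\subset U_2+B$.

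Hence $c$ has roots $W_1\subset N_1$ and $W_2\subset N_2$. By Lemma \ref{roots}(d), an ambient isotopy takes $T_{W_2}$ to $T_{W_1}$. It takes $S_2$ to a level above $T_{W_1}$. But $\rk[T_{W_1},S_1]<\rk[T,S_1]$, which contradicts our choice.
\end{proof}

\subsection{Classes with compact support}

In this subsection $K$ is hyperbolic. We use the following standard fact about a geometrically finite subgroup $H$ and a loxodromic element $c$ of a torsion-free lattice $\Lambda\subset PSL_2(\mathbb C)$:
\begin{equation}\label{cosets}
\{x\in\Lambda: H\cap x\langle c\rangle x^{-1}\neq1\}\ \text{ is a finite union of double cosets }Hx\langle c\rangle.
\end{equation}
Indeed, for such $x$ the axis of $xcx^{-1}$ projects into the convex core of $\mathbb H^3/H$, and the map from this core to $\mathbb H^3/\Lambda$ is proper.

\begin{lemma}\label{kill}
Let $\Lambda$ be the fundamental group of a cusped hyperbolic three-manifold of finite volume. Let $H_1,\dots,H_r$ be geometrically finite subgroups, and let $c$ be a loxodromic element with no nonzero power conjugate into any $H_i$. Then there is a subgroup $\Lambda_0$ of finite index and a homomorphism $f\colon\Lambda_0\to\bZ$ that is nonzero on $\Lambda_0\cap\langle c\rangle$ and zero on $\Lambda_0\cap xH_ix^{-1}$ for all $i$ and all $x\in\Lambda$.
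\end{lemma}

\begin{proof}
Call a subgroup \emph{full} if it meets each maximal parabolic subgroup of $\Lambda$ trivially or in finite index. We first enlarge each $H=H_i$ to a full subgroup that satisfies the same hypotheses. Recall that geometric finiteness is equivalent to relative quasiconvexity \cite{Hr}.

Suppose that $H$ meets a maximal parabolic subgroup in an infinite cyclic group $\langle u\rangle$. Choose $v$ in that parabolic subgroup independent of $u$. After replacing $v$ by a high power, the combination theorem \cite[Theorem 1.1]{MP} gives, for all $n\geq1$,
\[
H^{(n)}:=\langle H,v^n\rangle=H*_{\langle u\rangle}\langle u,v^n\rangle.
\]
It also says that $H^{(n)}$ is relatively quasiconvex and that its parabolic subgroups are conjugate into the two factors. So $H^{(n)}$ has fewer rank one cusps than $H$.

By \eqref{cosets}, the nontrivial groups $H^{(1)}\cap x\langle c\rangle x^{-1}$ fall into finitely many conjugacy classes in $H^{(1)}$. Choose a generator for each. None is conjugate into a factor, so each has a cyclically reduced form of length at least two. Take $n$ larger than the absolute values of all exponents of $v$ in these forms. By the conjugacy theorem for amalgams, no nonzero power of any of these generators is conjugate in $H^{(1)}$ into $H^{(n)}$. Hence no nonzero power of $c$ is conjugate in $\Lambda$ into $H^{(n)}$. After finitely many such steps, $H$ is full.

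By Wise \cite[Theorem 17.14]{Wi}, a normal subgroup $\Lambda_1$ of finite index is the fundamental group of a compact special cube complex. The groups $\Lambda_1\cap xH_ix^{-1}$ fall into finitely many $\Lambda_1$-conjugacy classes. These groups and $C:=\Lambda_1\cap\langle c\rangle$ are full and relatively quasiconvex. So they act cocompactly on convex subcomplexes of the universal cover \cite[Theorem 1.1]{SW}.

Shepherd proves the following for such convex subgroups \cite[Theorem 1.6, in the form given in Section 7.2]{Sh}. If $C$ meets all conjugates of finitely many of them trivially, then there is a subgroup $\Lambda_0$ of finite index and a homomorphism $\Lambda_0\to C$ that is the identity on $\Lambda_0\cap C$ and is trivial on the intersections of $\Lambda_0$ with all those conjugates. As $C\cong\bZ$, this is the required map.
\end{proof}

Let $Z$ be admissible, and write $N_Z$ for the preimage in $Z$ of $N\subset X_\infty$. Let $J$ be the region between two levels. We say that $a\in H^1(Z;\bR)$ is \emph{supported in} $J$ if it restricts to zero on the complement of the interior of $J_Z$. For such a class and a level $S$, put
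\[
w_S(a):=w([S',S]_Z,a),
\]
where $S'$ is any level below both $S$ and $J$. Widths add under horizontal decomposition. So $w_S(a)$ is independent of $S'$, and it depends only on the isotopy class of $S$.

\begin{prop}\label{compact}
Let $S_1$ and $S_2$ be levels that are not isotopic. There are an admissible cover $Z_0$ and a region $J$ such that every admissible $Z$ covering $Z_0$ carries a class $a$, supported in $J$, with $w_{S_1}(a)\neq w_{S_2}(a)$.
\end{prop}

\begin{proof}
The knot is not fibred, since otherwise all levels would be isotopic. So $\pi$ contains no virtual fibre subgroup, and all its finitely generated subgroups are geometrically finite by the subgroup tameness theorem \cite{AFW}.

Take $T$, $N_1$ and $N_2$ from Proposition \ref{compare}. After exchanging the indices if necessary, there is a class $a_0\in H^1(Y;\bR)$ that vanishes on $U(\wh N_2)+B$ but not on $U(\wh N_1)$. By \eqref{guts}, it vanishes on the guts $Q_j$ of $\wh N_2$. Apply Lemma \ref{edge} to $\wh N_1$ and $a_0$. The resulting manifold is a solid torus by Lemma \ref{roots}(a), and its core $c$ has $a_0(c)\neq0$. Therefore no nonzero power of $c$ is homotopic in $Y$ into any $Q_j$ or into $\bdd Y$. In particular, $c$ is loxodromic.

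Apply \eqref{cosets} to $\pi_1(N_2)$ and $c$ in $\pi_1(X)$. The linking number with $K$ is constant on each double coset. So for all large $m$, no nonzero power of $c$ is homotopic in $X_\infty$ into $t^kN_2$ with $|k|\geq m$. Fix such an $m$ for which $J:=[t^{-m}T,t^mT]$ contains $N_1$ and $N_2$.

Let $\Lambda\subset\pi_1(X)$ be generated by $\pi_1(Y)$ and the $2m$-th power of a meridian. It has finite index, and $\Lambda\cap\pi=\pi_1(Y)$. Consider the subgroups $\pi_1(Q_j)$ and $\pi_1(\wh{t^mT})$ of $\Lambda$. Each of their conjugates in $\Lambda$ is carried either by some $Q_j$ or by a submanifold of $Y$ lying over some $t^kN_2$ with $|k|\geq m$. So Lemma \ref{kill} applies to these subgroups and $c$. Let $f\colon\Lambda_0\to\bZ$ be the resulting map, and let $Z_0$ be the admissible cover given by the normal core of $\Lambda_0$ in $\pi_1(X)$.

Suppose that $Z$ covers $Z_0$. Then $f$ defines a class on $Z$ that vanishes on the preimages of the $Q_j$ and of $t^{\pm m}T$, and is nonzero on some component of the preimage of $c$. By the Mayer--Vietoris sequence there is a class $a$ that agrees with it on $J_Z$ and is supported in $J$. Lemma \ref{edge} gives $w((N_1)_Z,a)>0$, and Lemma \ref{hp}(c) gives $w((N_2)_Z,a)=0$. Hence $w_{S_1}(a)>w_{S_2}(a)$.
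\end{proof}

\subsection{Conclusion}

If $R_1$ and $R_2$ have isotopic lifts, then they are equivalent. Indeed, the isotopy projects to a homotopy that moves the boundary through parallel longitudes. We can absorb this motion in an ambient isotopy of $X$, and then apply Waldhausen's theorem that incompressible surfaces homotopic relative to their boundary are isotopic \cite[Corollary 5.5]{Wa}. Conversely, an equivalence lifts to all our covers, which gives the ``only if'' direction of both theorems.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Suppose that the two polytopes are translates of each other, but that $\wt R_1$ and $\wt R_2$ are not isotopic. Apply Proposition \ref{compare} to these levels. Choose a level $S$ below $T$, below $\wt R_0$, and below the isotopies used. For $i=1,2$, horizontal decomposition gives
\[
P\bigl([S,\wt R_0]_Y\bigr)+P\bigl([\wt R_0,\wt R_i]_Y\bigr)=P\bigl([S,T]_Y\bigr)+P(\wh N_i).
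\]
Minkowski addition of convex polytopes is cancellative, so $P(\wh N_1)$ and $P(\wh N_2)$ are translates. Then $U(\wh N_1)=U(\wh N_2)$, contrary to Proposition \ref{compare}. Hence the lifts are isotopic, and $R_1$ and $R_2$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $R_1$ and $R_2$ be inequivalent, with lifts $S_1$ and $S_2$. Then $S_1$ is not isotopic to any $t^kS_2$. If $S$ is a lift of a Seifert surface and $a$ is supported in some region $J$, then
\[
w_S(a)=\sum_{j\geq1}w\bigl((t^{-j}[S,tS])_Z,a\bigr),
\]
with only finitely many nonzero terms. So the polytope of $[S,tS]_Z$ determines the function $w_S$. It therefore suffices to arrange that $w_{S_1}\neq w_{t^kS_2}$ for every $k\in\bZ$.

Take $Z_0$ and $J$ from Proposition \ref{compact} for $S_1$ and $S_2$. Let $Z$ be an admissible cover of $Z_0$, and let $a$ be the class provided. Then $w_S(a)=0$ for $S$ below $J$, and $w_S(a)>0$ for $S$ above $J$. There is a $k_0$, independent of $Z$, such that for $|k|>k_0$ a translate of $J$ lies between $S_1$ and $t^kS_2$. The corresponding translate of $a$ shows that $w_{S_1}\neq w_{t^kS_2}$ for these $k$.

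For each of the remaining $k$, apply Proposition \ref{compact} to $S_1$ and $t^kS_2$. We obtain finitely many covers, and every admissible cover of all of them separates $R_1$ from $R_2$. A hyperbolic knot has only finitely many equivalence classes of minimal genus Seifert surfaces \cite{SS}. So a single admissible cover separates all inequivalent pairs.
\end{proof}

\begin{rmk}
Let $K$ be as in Theorem \ref{thm:explicit}, and let $\tau$ be a lift of $t$ to $Y$. If no eigenvalue of $\tau$ on $H_1(Y;\bR)/B$ is a root of unity, then the conclusion of Theorem \ref{thm:hyp} holds with $Z=Y$, whether or not $K$ is hyperbolic. To see this, let $S_1$ and $S_2$ be lifts of inequivalent surfaces. By Proposition \ref{compare}, the function $a\mapsto w(\wh N_1,a)-w(\wh N_2,a)$ on the annihilator of $B$ is piecewise linear and nonzero. If $[S_1,tS_1]_Y$ and $[S_2,tS_2]_Y$ had the same polytope, additivity of widths would make this function $\tau$-invariant. Then $\tau$ would permute its finitely many gradients, and so would have a nonzero periodic vector.
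\end{rmk}

\end{document}
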